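\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\dc}{d_{\mathrm{c}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eye}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
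\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}\newcommand{\bg}{\mathbf{g}}\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\beps}{\bm{\varepsilon}}\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bDelta}{\bm{\Delta}}\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bGamma}{\bm{\Gamma}}\newcommand{\bPi}{\bm{\Pi}}

\title{\bf A short proof of the entrywise Berry--Esseen theorem for
eigenvectors of signal-plus-noise matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

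\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of Xie's Berry--Esseen theorem for a row of the leading
eigenvectors of a low-rank matrix observed with independent noise. The original
proof needs two-to-infinity norm control of leave-one-out eigenvectors. Ours removes
a single row, bounds the linearization error deterministically by the norm of an
affine function of that row, and computes one second moment. It uses no uniform
eigenvector bound and no tail inequality. The theorem is recovered with its full
dependence on the rank and the spectrum. In addition, the logarithmic factors
disappear, the row concentration assumption is dropped, and a variance bound
replaces the tail conditions on the noise. The same deterministic estimate also
yields Xie's entrywise perturbation bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Adjacency matrices of networks, partially observed rating tables and many other data
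matrices are modelled as a low-rank signal plus noise. The $i$th row of the leading
eigenvector matrix then estimates the latent features of the $i$th unit, and inference
about these features requires the distribution of that row. The problem is hardest
when the signal is weak, as in a graph on $n$ vertices with degrees of order $\log n$.

\subsection{Overview}

Xie \cite[Theorem 3.1]{Xie} proved a Berry--Esseen bound for a fixed row which covers
this regime and allows a growing rank, repeated eigenvalues, and eigenvalues of both
signs. His proof bounds the linearization error with exponential tails. This requires
control of the largest row of a leave-one-out eigenvector matrix. That control comes
from the main theorem of Abbe, Fan, Wang and Zhong \cite{AFWZ}, whose proof is a further
leave-one-out analysis of all $n$ rows.

We show that this part of the argument can be omitted. Our proof has two steps.
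\begin{enumerate}[(i)]
\item A deterministic estimate (Theorem \ref{thm:det}) bounds the linearization error
in row $i$ by the norm of a vector that is affine in the $i$th row of the noise, once
the other entries are fixed.
\item An error of this form contributes at most $4d^{1/2}$ times its root mean square
to the Berry--Esseen bound, where $d$ is the rank (Lemma \ref{lem:affine}). The mean
square is a sum of variances.
\end{enumerate}
Besides Weyl's inequality, the only outside result needed is the general Berry--Esseen
inequality of Shao and Zhang \cite{SZ}. It does not concern matrices, and the proof in
\cite{Xie} ends with it as well. We obtain Theorem \ref{thm:BE}, which contains Xie's
theorem (Corollary \ref{cor:Xie}) and has weaker hypotheses and a smaller bound.

\subsection{A motivating example}

The following informal calculation shows why one row is enough. Let $\bA$ be the
adjacency matrix of an Erd\H{o}s--R\'enyi graph with loops and edge probability
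$\rho\le1/2$, and let $N=n\rho\gtrsim\log n$. The top eigenvector of $\expect\bA$ is
$\bu=n^{-1/2}(1,\ldots,1)\T$. Let $\bv$ be that of $\bA$, and let $\beps$ be the $i$th
column of $\bA-\expect\bA$. The eigenvector equation suggests
\[
N(v_i-u_i)\approx\beps\T\bu+\beps\T(\bv-\bu).
\]
The first term is a sum of independent variables with variance of order $\rho$. In the
second, replace $\bv$ by the eigenvector $\bv'$ computed without the noise in row and
column $i$, and put $\bg=\bv'-\bu$. Then $\bg$ is independent of $\beps$ and
$\|\bg\|\lesssim N^{-1/2}$, so that
\[
\expect\{(\beps\T\bg)^2\mid\bg\}\le\rho\|\bg\|^2\lesssim\rho/N .
\]
The second term is therefore smaller than the first by a factor $N^{-1/2}$, however the
mass of $\bg$ is spread over its coordinates. The quantity $\|\bg\|_\infty$ enters only
if one applies Bernstein's inequality to $\beps\T\bg$. Chebyshev's inequality avoids
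it but gives the rate $N^{-1/3}$. Using the fact that $\beps\T\bg$ is linear in $\beps$
restores the rate $N^{-1/2}$.

\subsection{Related work}

Central limit theorems for rows of eigenvector matrices were proved in
\cite{Athreya,TP,CTP} for signals stronger than logarithmic. Related Gaussian
approximations for singular vectors appear in \cite{ALP,YCF}; see also the monograph
\cite{CCFM}. Xie and Zhang \cite{XZ} obtain an Edgeworth expansion when the rank is
fixed, the eigenvalues are separated, and the signal grows polynomially. Liu, Wang and
Wang \cite{LWW} derive two-to-infinity bounds for heterogeneous noise from local laws.
The closest work is \cite{Xie} itself, whose notation we keep. We cite it by the
numbering of the arXiv version.

Most of our ingredients are known. The leave-one-out matrix, the comparison of its
eigenspace with the original one by the Davis--Kahan theorem \cite{DK}, and the
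absorption argument in Appendix \ref{app:tail} are taken from \cite{ZB,AFWZ}.
Deterministic leave-one-out bounds were given by Bhardwaj and Vu \cite{BV} for one
coordinate of a singular vector, and by Zhang and Zhou \cite{ZZ} for singular subspaces.
These are close in spirit to Theorem \ref{thm:det}, but they bound the perturbation
itself, whereas we bound what remains after subtracting the linear term. Abbe, Fan and
Wang \cite{AFW} treat weak signals by replacing the $\ell_\infty$ norm with $\ell_p$
norms. The method for random remainders is due to Chen and Shao \cite{CS} in one
dimension and to Shao and Zhang \cite{SZ} in general. Our contribution is to put the
remainder in a form to which this method applies directly, so that no uniform
eigenvector bound is needed. We have not found this argument in the literature.

\subsection{Organization}

Section \ref{sec:prelim} describes the model. Section \ref{sec:main} states the results
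and compares them with \cite{Xie}. Section \ref{sec:rdpg} treats random dot product
graphs, and Section \ref{sec:disc} contains closing remarks. Appendices \ref{app:prep}
and \ref{app:proofs} form the complete proof of the Berry--Esseen theorem. Appendix
\ref{app:tail}, which that proof does not use, recovers the perturbation bound
\cite[Theorem 3.2]{Xie}.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\mathrm F}$ for
the Frobenius norm, and $\|\cdot\|_{2\to\infty}$ for the largest Euclidean norm of a
row. Rows are regarded as column vectors, $\be_j$ is the $j$th coordinate vector, and
$\preceq$ is the semidefinite order. If $\bU$ has orthonormal columns, $\bU_\perp$
completes it to an orthogonal matrix. A matrix with no rows or no columns has norm
zero. The relation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the
parameters indicated in the statement being proved. For a random vector $\bt$ in
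$\mathbb R^k$ and $\bz\sim\mathrm N(\mathbf 0,\eye_k)$, let
\[
\dc(\bt):=\sup\{|\prob(\bt\in A)-\prob(\bz\in A)|:A\subset\mathbb R^k
\text{ convex and measurable}\}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Let $\bA=\bP+\bE$ be symmetric and $n\times n$, where $\bE=[E_{jk}]$ is random and
$\bP$ is deterministic with $p$ positive and $q$ negative eigenvalues. Put $d=p+q$. The
diagonal matrices $\bS_{\bP_+},\bS_{\bP_-}$ hold the positive and negative eigenvalues
of $\bP$, with orthonormal eigenvectors $\bU_{\bP_+},\bU_{\bP_-}$, and
$\bU_\bP=[\bU_{\bP_+},\bU_{\bP_-}]$. Define $\bS_{\bA_\pm},\bU_{\bA_\pm}$ in the same
way from the $p$ largest and the $q$ smallest eigenvalues of $\bA$. Given
$\rho_n\in(0,1]$ and deterministic orthogonal matrices $\bW_{\bX_\pm}$, set
\[
\bX_\pm=\rho_n^{-1/2}\bU_{\bP_\pm}|\bS_{\bP_\pm}|^{1/2}\bW_{\bX_\pm},\qquad
\widetilde\bX_\pm=\bU_{\bA_\pm}|\bS_{\bA_\pm}|^{1/2},\qquad
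\bDelta_{n\pm}=\bX_\pm\T\bX_\pm/n,
\]
and let $(\bx_j)_\pm$, $(\widetilde\bx_j)_\pm$ be the rows of $\bX_\pm$,
$\widetilde\bX_\pm$. Let $\bX=[\bX_+,\bX_-]$ and $\bDelta_n=\bX\T\bX/n$. We write
$\lambda$ for the smallest eigenvalue of $\bDelta_n$, $\kappa$ for its condition number,
and
\[
N=n\rho_n,\qquad s=N\lambda,\qquad M=\|\bX\|_{2\to\infty}.
\]
The nonzero eigenvalues of $\bP$ lie between $s$ and $\kappa s$ in absolute value. Since
$\operatorname{tr}\bDelta_n\le M^2$ and $\bU_\bP\bU_\bP\T=\bX(n\bDelta_n)^{-1}\bX\T$,
\begin{equation}\label{eq:basic}
\max(d,\kappa)\le M^2/\lambda,\qquad d/n\le\|\bU_\bP\|_{2\to\infty}^2\le M^2/(n\lambda).
\end{equation}
If $\bU_{\bP_\pm}\T\bU_{\bA_\pm}=\bW_{1\pm}\bD_\pm\bW_{2\pm}\T$ is a singular value
decomposition, the alignment matrices are $\bW_\pm^*=\bW_{1\pm}\bW_{2\pm}\T$ and
$\bW_\pm=(\bW_\pm^*)\T\bW_{\bX_\pm}$. Any ambiguity in these choices is resolved
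measurably.

Fix a row $i$ and a sign whose block is nonempty. Let
\[
\bSigma_{ni\pm}=\bDelta_{n\pm}^{-1}\Big\{\frac1N\sum_{j=1}^n\expect(E_{ij}^2)
(\bx_j)_\pm(\bx_j)_\pm\T\Big\}\bDelta_{n\pm}^{-1},\qquad
\bGamma_{ni\pm}=\bDelta_{n\pm}^{-1/2}\bSigma_{ni\pm}\bDelta_{n\pm}^{-1/2}.
\]
When these matrices are invertible, the statistics of interest are
\begin{align*}
\bt^X&=\sqrt n\,\bSigma_{ni\pm}^{-1/2}
\{\bW_\pm\T(\widetilde\bx_i)_\pm-\rho_n^{1/2}(\bx_i)_\pm\},\\
\bt^U&=n\rho_n^{1/2}\,\bGamma_{ni\pm}^{-1/2}\bW_{\bX_\pm}\T
(\bW_\pm^*\bU_{\bA_\pm}\T\be_i-\bU_{\bP_\pm}\T\be_i).
\end{align*}
They have dimension $p$ or $q$ according to the sign (the statement in \cite{Xie} writes
$d$ for either). Their linear parts have the coefficients
\[
\bb_j^X=N^{-1/2}\bSigma_{ni\pm}^{-1/2}\bDelta_{n\pm}^{-1}(\bx_j)_\pm,\qquad
\bb_j^U=N^{-1/2}\bGamma_{ni\pm}^{-1/2}\bDelta_{n\pm}^{-3/2}(\bx_j)_\pm .
\]
Both families satisfy $\sum_j\expect(E_{ij}^2)\bb_j\bb_j\T=\eye$. Their Lyapunov ratios
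are $\beta^X=\sum_j\expect\|E_{ij}\bb_j^X\|^3$ and
$\beta^U=\sum_j\expect\|E_{ij}\bb_j^U\|^3$.

\subsection{Linearization of one row}

Replacing $(\bA,\bP,\bE)$ by $(-\bA,-\bP,-\bE)$ exchanges the two signs and leaves all
assumptions below unchanged. It is therefore enough to treat the sign $+$. We absorb the
rotations by setting
\[
\bU=\bU_{\bP_+}\bW_{\bX_+},\quad\bS=\bU\T\bP\bU=N\bDelta_{n+},\quad
\bV=\bU_{\bA_+}\bW_+,\quad\bT=\bV\T\bA\bV,\quad\bQ=[\bU,\bU_{\bP_-}].
\]
Then $\bP\bU=\bU\bS$, $\bA\bV=\bV\bT$, $\rho_n^{1/2}\bX_+=\bU\bS^{1/2}$ and
$\widetilde\bX_+\bW_+=\bV|\bT|^{1/2}$. The only property of the alignment that we use is
that
\[
\bH:=\bU\T\bV=\bW_{\bX_+}\T\bW_{1+}\bD_+\bW_{1+}\T\bW_{\bX_+}
\]
is symmetric and positive semidefinite. Let $\bu_i,\bv_i$ be the $i$th rows of
$\bU,\bV$, let $\beps=\bE\be_i$, and define
\[
\br^U=\bv_i-\bu_i-\bS^{-1}\bU\T\beps,\qquad
\br^X=|\bT|^{1/2}\bv_i-\bS^{1/2}\bu_i-\bS^{-1/2}\bU\T\beps .
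\]
Substituting $\bU=\rho_n^{1/2}\bX_+\bS^{-1/2}$ gives
\begin{equation}\label{eq:lin}
\bt^X=\sum_{j=1}^nE_{ij}\bb_j^X+\sqrt n\,\bSigma_{ni+}^{-1/2}\br^X,\qquad
\bt^U=\sum_{j=1}^nE_{ij}\bb_j^U+n\rho_n^{1/2}\bGamma_{ni+}^{-1/2}\br^U .
\end{equation}
Finally, let $\bE'$ be $\bE$ with row and column $i$ set to zero. Define $\bV',\bT'$ from
$\bP+\bE'$ as $\bV,\bT$ were defined from $\bP+\bE$.

\section{Normal approximation for one row}\label{sec:main}

\subsection{Main results}

We need two assumptions.

\begin{assumption}\label{as:var}
The variables $E_{jk}$, $j\le k$, are independent and centered, and
$\expect E_{jk}^2\le\sigma^2\rho_n$.
\end{assumption}

\begin{assumption}\label{as:gap}
For some $K>0$, the ratio $\gamma:=K/(N^{1/2}\lambda)$ satisfies $\kappa\gamma\le1/4$.
\end{assumption}

Note that $\gamma s=KN^{1/2}$. This is the intended bound on $\|\bE\|$, and the
probability that it fails appears in the theorem.

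\begin{theorem}\label{thm:BE}
Suppose that Assumptions \ref{as:var} and \ref{as:gap} hold and that $\bSigma_{ni\pm}$
is invertible. Put $\psi=\kappa/\lambda+d\rho_n^{1/2}$ and
$\delta=\prob(\|\bE\|>KN^{1/2})$. There is a constant $C$, depending only on $\sigma$
and $K$, such that
\begin{align*}
\dc(\bt^X)&\le259\,d^{1/2}\beta^X
+C\,\frac{d^{1/2}\|\bSigma_{ni\pm}^{-1/2}\|M^2\psi}{N^{1/2}\lambda^{3/2}}+\delta,\\
\dc(\bt^U)&\le259\,d^{1/2}\beta^U
+C\,\frac{d^{1/2}\|\bGamma_{ni\pm}^{-1/2}\|M\psi}{N^{1/2}\lambda^{3/2}}+\delta .
\end{align*}
\end{theorem}

Theorem \ref{thm:BE} rests on the following estimate, which involves no probability.

\begin{theorem}\label{thm:det}
Let $\bE$ be any symmetric matrix with $\|\bE\|\le\gamma s$, where $\kappa\gamma\le1/4$.
Put $\ell=\|\bQ\T\be_i\|$ and
\[
\calR=\kappa s\gamma^2\ell+\ell\|\bQ\T\bE\bU\|+\gamma\|\bU\T\beps\|
+\|(\bV'-\bU)\T\beps\| .
\]
Then $\|\bV-\bU\|\le2\gamma$ and, for an absolute constant $C$,
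\[
\|\br^U\|\le C\calR/s,\qquad\|\br^X\|\le C(\kappa/s)^{1/2}\calR .
\]
\end{theorem}

\begin{remark}
For fixed $\bE'$, each of the four terms of $\calR$ is a norm of an affine function of
$\beps$. Their second moments are computed in \eqref{eq:moment}. For asymptotic
normality without a rate, Markov's inequality and Lyapunov's central limit theorem then
suffice. The inequality of \cite{SZ} serves only to obtain the rate.
\end{remark}

\subsection{Comparison with existing results}

In our notation, Assumptions 1--5 of \cite{Xie} read as follows. Here $B,\sigma,K,c_0>0$
and $\xi,\zeta\ge1$ are constants, and $\|Y\|_{\psi_2}=\sup_{k\ge1}k^{-1/2}
(\expect|Y|^k)^{1/k}$.
\begin{enumerate}[(X1)]
\item $M$ is bounded.
\item $\rho_n$ converges and $N\gtrsim\log n$.
\item The $E_{jk}$, $j\le k$, are independent. Each is a sum of two centered variables,
one bounded by $B$ with variance at most $\sigma^2\rho_n$, and the other with
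$\psi_2$ norm at most $\sigma\rho_n^{1/2}$.
\item There is a nondecreasing $\varphi\ge0$, with $\varphi(0)=0$ and $\varphi(x)/x$
nonincreasing, such that for each $j$ and each deterministic nonzero
$\bY\in\mathbb R^{n\times d}$,
\[
\|\bY\T\bE\be_j\|\le s\|\bY\|_{2\to\infty}\,
\varphi\Big(\frac{\|\bY\|_{\mathrm F}}{\sqrt n\|\bY\|_{2\to\infty}}\Big)
\]
with probability at least $1-c_0n^{-1-\xi}$. The same holds when any one row of $\bE$
and the matching column are set to zero.
\item $\prob(\|\bE\|>KN^{1/2})\le c_0n^{-\zeta}$. Moreover
$\bar\gamma:=\max(3K,M^2)/(N^{1/2}\lambda)\to0$ and
$32\kappa\max\{\bar\gamma,\varphi(\bar\gamma)\}\le1$.
\end{enumerate}
Put $\chi=\varphi(1)+(M^2\vee1)/\lambda$.

\begin{corollary}[Theorem 3.1 of \cite{Xie}]\label{cor:Xie}
Assume \textup{(X1)--(X5)} and let $\bSigma_{ni\pm}$ be invertible. As soon as $N\ge e$,
with constants depending only on $\sigma,K,c_0$,
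\begin{align*}
\dc(\bt^X)&\lesssim\frac{d^{1/2}\chi\|\bSigma_{ni\pm}^{-1/2}\|M^2}{N^{1/2}\lambda^{3/2}}
\max\Big\{\frac{(M^2\vee1)(\log N)^{1/2}}{\lambda^2},\frac{\kappa}{\lambda^2},\log N\Big\}\\
&\quad+\frac{d^{1/2}\|\bSigma_{ni\pm}^{-1/2}\|M}{N^{3/2}\lambda}\sum_{j=1}^n
\expect|E_{ij}|^3\,(\bx_j)_\pm\T\bDelta_{n\pm}^{-1}\bSigma_{ni\pm}^{-1}
\bDelta_{n\pm}^{-1}(\bx_j)_\pm,\\
\dc(\bt^U)&\lesssim\frac{d^{1/2}\chi\|\bGamma_{ni\pm}^{-1/2}\|M}{N^{1/2}\lambda^{3/2}}
\max\Big\{\frac{(\log N)^{1/2}}{\lambda},\frac1{\lambda^2},\log N\Big\}\\
&\quad+\frac{d^{1/2}\|\bGamma_{ni\pm}^{-1/2}\|M}{N^{3/2}\lambda^{3/2}}\sum_{j=1}^n
\expect|E_{ij}|^3\,(\bx_j)_\pm\T\bDelta_{n\pm}^{-3/2}\bGamma_{ni\pm}^{-1}
\bDelta_{n\pm}^{-3/2}(\bx_j)_\pm .
\end{align*}
\end{corollary}

Theorem \ref{thm:BE} replaces the product of $\chi$ and the maximum by $\psi$. When
$M$, $1/\lambda$ and the inverse covariances are bounded, the corresponding term improves
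from $N^{-1/2}\log N$ to $N^{-1/2}$. Conditions (X1), (X2) and (X4) play no role, and
(X3) is used only for independence and the variances.

The tail conditions do matter for exponential tail bounds. Under them, Theorem
\ref{thm:det} also gives the other main result of \cite{Xie}, again without appeal to the
theorem of \cite{AFWZ}.

\begin{corollary}\label{cor:tail}
Assume \textup{(X1)--(X5)} and put $u_*=\|\bU_\bP\|_{2\to\infty}$. For each $i$ and
$t\ge1$, with probability at least $1-3c_0n^{-(\zeta\wedge\xi)}-6e^{-t}$,
\begin{align*}
\|\be_i\T(\bU_{\bA_\pm}-\bA\bU_{\bP_\pm}\bS_{\bP_\pm}^{-1}\bW_\pm^*)\|
&\lesssim\frac{\chi u_*}{N\lambda}\max(t,1/\lambda),\\
\|\be_i\T\{\widetilde\bX_\pm\bW_\pm\mp\rho_n^{-1/2}\bA\bX_\pm(\bX_\pm\T\bX_\pm)^{-1}\}\|
&\lesssim\frac{\chi Mu_*}{N^{1/2}\lambda}\max(t,1/\lambda).
\end{align*}
For $t=(1+\zeta\wedge\xi)\log n$, these bounds hold for all $i$ simultaneously with
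probability at least $1-(3c_0+6)n^{-(\zeta\wedge\xi)}$. The implied constants depend
only on $B,\sigma,K$.
\end{corollary}

Theorem 3.2 of \cite{Xie} has the same prefactors, each multiplied by a maximum that is
at least $\max(t,\lambda^{-2})\ge\max(t,1/\lambda)$. It therefore follows from
Corollary \ref{cor:tail}.

\section{An application to random dot product graphs}\label{sec:rdpg}

Let $A_{jk}\sim\mathrm{Bernoulli}(\rho_n\bx_j\T\bx_k)$ independently for $j\le k$, where
$\bx_j\T\bx_k\in[0,1]$ and $\bX$ has rank $d$. Then $q=0$, $M\le1$, and Assumption
\ref{as:var} holds with $\sigma=1$. If $N\ge c\log n$, then by \cite[Theorem 5.2]{LR}
there is $K=K(c)$ such that $\|\bE\|\le KN^{1/2}$ with probability at least $1-1/n$.
(The loops add at most $1$ to this norm.)

Suppose that $4K\kappa\le N^{1/2}\lambda$ and that $\bSigma_{ni+}$ is invertible. Since
$|E_{ij}|\le1$, each Lyapunov ratio is at most $d\max_j\|\bb_j\|$. Also $d\le1/\lambda$
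by \eqref{eq:basic}, and $\delta$ is at most the Lyapunov ratio by \eqref{eq:beta}
below. Theorem \ref{thm:BE} thus gives, with constants depending only on $c$,
\[
\dc(\bt^X)\lesssim\frac{d^{1/2}\kappa\|\bSigma_{ni+}^{-1/2}\|}{N^{1/2}\lambda^{5/2}},
\qquad
\dc(\bt^U)\lesssim\frac{d^{1/2}\kappa\|\bGamma_{ni+}^{-1/2}\|}{N^{1/2}\lambda^{5/2}} .
\]
The corresponding result in \cite[Section 4.2]{Xie} also assumes
$\kappa/\{\lambda\log(N\lambda^2)\}\to0$. That condition comes from the function
$\varphi$ and is not needed here.

\section{Discussion}\label{sec:disc}

The distribution of one row depends on the other rows of the eigenvector matrix only
through an average of squares, which the Davis--Kahan theorem already controls. Uniform
bounds remain relevant for statements about all rows at once, and there we use the tail
conditions of \cite{Xie}. We do not claim that the dependence of Theorem \ref{thm:BE} on
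$d$, $\kappa$ and $\lambda$ is optimal. We have also not revisited the one-step estimator
studied in \cite{Xie}, whose definition involves all estimated rows in a nonlinear way.

\appendix

\section{Technical preparations}\label{app:prep}

The first lemma is the classical Sylvester equation bound behind the Davis--Kahan
theorem \cite{DK}.

\begin{lemma}\label{lem:sylv}
Let $\bB\preceq b\eye$ and $\bC\succeq c\eye$ be symmetric, with $b<c$. Then
$\|\bY\|\le\|\bY\bC-\bB\bY\|/(c-b)$ for every $\bY$ of compatible size.
\end{lemma}

\begin{proof}
Take unit vectors with $\bY\bw=\|\bY\|\ba$ and $\bY\T\ba=\|\bY\|\bw$. Then
$\ba\T(\bY\bC-\bB\bY)\bw=\|\bY\|(\bw\T\bC\bw-\ba\T\bB\ba)\ge(c-b)\|\bY\|$.
\end{proof}

In particular, let the orthonormal columns of $\bZ$ span an invariant subspace of a
symmetric matrix $\bB$, with $\bZ\T\bB\bZ\preceq b\eye$. Applying the lemma to
$\bZ\T\bY$ gives, for $\bC\succeq c\eye$ and $c>b$,
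\begin{equation}\label{eq:DK}
\|\bZ\T\bY\|\le\|\bZ\T(\bY\bC-\bB\bY)\|/(c-b).
\end{equation}

\begin{theorem}[Corollary 2.2 of \cite{SZ}]\label{thm:SZ}
Let $Y_0,\ldots,Y_n$ be independent random elements. Let $\bxi_j=h_j(Y_j)\in\mathbb R^k$
be centered, with $\sum_j\expect\bxi_j\bxi_j\T=\eye_k$, and put $\bw=\sum_j\bxi_j$ and
$\beta=\sum_j\expect\|\bxi_j\|^3$. Let $\bt$ and $\Lambda\ge0$ be functions of
$(Y_0,\ldots,Y_n)$ with $\|\bt-\bw\|\le\Lambda$ on an event $\calO$, and let $\Lambda_j$
be a function of the variables other than $Y_j$. Then
\[
\dc(\bt)\le259k^{1/2}\beta+2\expect(\|\bw\|\Lambda)
+2\sum_j\expect(\|\bxi_j\||\Lambda-\Lambda_j|)+\prob(\calO^c).
\]
\end{theorem}

We use it in the following form.

\begin{lemma}\label{lem:affine}
Let $Y_0,\varepsilon_1,\ldots,\varepsilon_n$ be independent, with the $\varepsilon_j$
real and centered. Let $\bb_j\in\mathbb R^k$ be deterministic, with
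$\sum_j\expect(\varepsilon_j^2)\bb_j\bb_j\T=\eye_k$. Let
$\bff=\bff_0+\sum_j\varepsilon_j\bff_j$, where $\bff_0,\ldots,\bff_n$ are Euclidean
vectors depending only on $Y_0$. If a statistic $\bt$ satisfies
$\|\bt-\sum_j\varepsilon_j\bb_j\|\le\|\bff\|$ on $\calO$, then
\[
\dc(\bt)\le259k^{1/2}\sum_j\expect\|\varepsilon_j\bb_j\|^3
+4k^{1/2}(\expect\|\bff\|^2)^{1/2}+\prob(\calO^c).
\]
\end{lemma}

\begin{proof}
In Theorem \ref{thm:SZ} take $\Lambda=\|\bff\|$, $\bxi_0=\mathbf 0$ and $\Lambda_0=0$.
For $j\ge1$ take $Y_j=\varepsilon_j$, $\bxi_j=\varepsilon_j\bb_j$ and
$\Lambda_j=\|\bff-\varepsilon_j\bff_j\|$. The summands of $\bff$ are orthogonal given
$Y_0$, so
\[
\sum_{j\ge1}\expect|\Lambda-\Lambda_j|^2\le\sum_{j\ge1}\expect\|\varepsilon_j\bff_j\|^2
\le\expect\|\bff\|^2 .
\]
Since $\expect\|\bw\|^2=\sum_j\expect\|\bxi_j\|^2=k$, the Cauchy--Schwarz inequality
bounds each of the two middle terms in Theorem \ref{thm:SZ} by
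$2k^{1/2}(\expect\|\bff\|^2)^{1/2}$.
\end{proof}

\section{Proof of the Berry--Esseen theorem}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:det}}

\paragraph{Step 1: spectral norm estimates.}
Since $\|\bE\|\le s/4$, Weyl's inequality gives
\[
\tfrac34s\eye\preceq\bT\preceq\tfrac54\kappa s\eye,\qquad
\bV_\perp\T\bA\bV_\perp\preceq\tfrac14s\eye .
\]
We have $\bV\bT-\bP\bV=\bE\bV$. Hence \eqref{eq:DK}, with $\bB=\bP$ and with
$\bZ=\bU_\perp$ or $\bZ=\bU_{\bP_-}$, yields
\[
\|\bU_\perp\T\bV\|\le\tfrac43\gamma,\qquad
\|\bU_{\bP_-}\T\bV\|\le\|\bQ\T\bE\bV\|/s .
\]
Because $0\preceq\bH\preceq\eye$, we have
$0\preceq\eye-\bH\preceq\eye-\bH^2=\bV\T\bU_\perp\bU_\perp\T\bV$. Also
$(\bV-\bU)\T(\bV-\bU)=2(\eye-\bH)$. Therefore
\[
\|\eye-\bH\|\le2\gamma^2,\qquad\|\bV-\bU\|\le2\gamma .
\]
Put $\eta=\|\bQ\T\bE\bU\|+\kappa s\gamma^2$, so that $\eta\le2\gamma s$ and
$\eta\ell\le\calR$. Then
\begin{equation}\label{eq:eta}
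\|\bQ\T\bE\bV\|\lesssim\eta,\qquad\|\bQ\T(\bV-\bU)\|\lesssim\eta/s,\qquad
\|\bT-\bS\|\lesssim\eta .
\end{equation}
The first bound follows from $\|\bE(\bV-\bU)\|\le2s\gamma^2$. The second holds because
the two blocks of $\bQ\T(\bV-\bU)$ are $\bH-\eye$ and $\bU_{\bP_-}\T\bV$. For the third,
$\bH\bT-\bS\bH=\bU\T\bE\bV$ gives
$\bT-\bS=\bU\T\bE\bV+(\eye-\bH)\bT-\bS(\eye-\bH)$.

\paragraph{Step 2: removing row $i$.}
Since $\|\bE'\|\le\|\bE\|$, Step 1 also gives $\bT'\succeq\frac34s\eye$ and
$\|\bV'-\bU\|\le2\gamma$. Row $i$ of $\bE'$ vanishes, so
$\be_i\T\bV'=\be_i\T\bP\bV'(\bT')^{-1}$. As
$\|\be_i\T\bP\|=\|\be_i\T\bQ\bQ\T\bP\|\le\kappa s\ell$, we get
$\|\be_i\T\bV'\|\le\frac43\kappa\ell$. Next,
\[
\bA\bV'-\bV'\bT'=(\bE-\bE')\bV'=\be_i\beps\T\bV'+(\beps-E_{ii}\be_i)\be_i\T\bV',
\]
where $\|\beps-E_{ii}\be_i\|\le\|\beps\|\le\gamma s$. Apply \eqref{eq:DK} with
$\bB=\bA$, $\bZ=\bV_\perp$ and $c-b=s/2$. This gives
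\begin{equation}\label{eq:theta}
\theta:=\|\bV_\perp\T\bV'\|\le2\|\beps\T\bV'\|/s+3\kappa\gamma\ell .
\end{equation}
With $\bPi'=\bV'(\bV')\T$, we also have $\|(\eye-\bPi')\bV\|=\theta$, since both squares
equal $1-\sigma_{\min}(\bV\T\bV')^2$. From
$\bV-\bV'=\bPi'(\bV-\bV')+(\eye-\bPi')\bV$ and $\|\bV-\bV'\|\le4\gamma$ we obtain
\[
\|\beps\T(\bV-\bV')\|\le4\gamma\|\beps\T\bV'\|+\gamma s\theta
\le6\gamma\|\beps\T\bV'\|+3\kappa s\gamma^2\ell .
\]
Writing $\bV'=\bU+(\bV'-\bU)$ on both sides, we conclude that
\begin{equation}\label{eq:loo}
\|(\bV-\bU)\T\beps\|\lesssim\calR .
\end{equation}

\paragraph{Step 3: the remainders.}
Multiply $\bV=\bA\bV\bT^{-1}$ on the left by $\eye-\bQ\bQ\T$, which annihilates $\bP$
and $\bU$. After rearranging,
\[
\bV-\bU=\bE\bV\bT^{-1}+\bQ\{\bQ\T(\bV-\bU)-\bQ\T\bE\bV\bT^{-1}\}.
\]
Row $i$ of this identity reads
\[
\br^U=\bT^{-1}(\bV-\bU)\T\beps+\bT^{-1}(\bS-\bT)\bS^{-1}\bU\T\beps
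+\{\bQ\T(\bV-\bU)-\bQ\T\bE\bV\bT^{-1}\}\T\bQ\T\be_i .
\]
By \eqref{eq:loo} and \eqref{eq:eta}, the three terms are bounded by constant multiples
of $\calR/s$, $\gamma\|\bU\T\beps\|/s$ and $\eta\ell/s$. Thus
$\|\br^U\|\lesssim\calR/s$.

For the scaled eigenvectors, put $\bY=\bT^{1/2}-\bS^{1/2}$. Then
$\bY\bT^{1/2}+\bS^{1/2}\bY=\bT-\bS$, so Lemma \ref{lem:sylv} and \eqref{eq:eta} give
$\|\bY\|\lesssim\eta/s^{1/2}$. Since
$\br^X=\bT^{1/2}\br^U+\bY(\bu_i+\bS^{-1}\bU\T\beps)$,
\[
\|\br^X\|\lesssim(\kappa/s)^{1/2}\calR+s^{-1/2}(\eta\ell+\gamma\|\bU\T\beps\|)
\lesssim(\kappa/s)^{1/2}\calR .\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:BE}}

Let $\calO=\{\|\bE\|\le\gamma s\}$, so that $\prob(\calO^c)=\delta$. Set
$\bG=\bV'-\bU$ if $\|\bE'\|\le\gamma s$, and $\bG=\mathbf 0$ otherwise. Then $\bG$ is a
function of $\bE'$, which is independent of $\beps$. Theorem \ref{thm:det} applied to
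$\bE'$ gives $\|\bG\|_{\mathrm F}^2\le4d\gamma^2$. Stack the four terms of $\calR$ into
one vector,
\[
\bff=\big(\kappa s\gamma^2\ell,\ \ell\operatorname{vec}(\bQ\T\bE\bU),\
\gamma\bU\T\beps,\ \bG\T\beps\big).
\]
For fixed $\bE'$ this vector is affine in $\beps$, and $\calR\le2\|\bff\|$ on $\calO$.

By Assumption \ref{as:var}, each entry of $\bQ\T\bE\bU$ is centered with variance at most
$2\sigma^2\rho_n$, and
$\expect(\|\bY\T\beps\|^2\mid\bE')\le\sigma^2\rho_n\|\bY\|_{\mathrm F}^2$ for
$\bY=\bU$ and $\bY=\bG$. Hence
\begin{equation}\label{eq:moment}
\expect\|\bff\|^2\le(\kappa s\gamma^2\ell)^2+\sigma^2\rho_n(2d^2\ell^2+5d\gamma^2)
\lesssim\frac{M^2\psi^2}{n\lambda}.
\end{equation}
The last step uses $s\gamma^2=K^2/\lambda$, $\rho_n\gamma^2=K^2/(n\lambda^2)$, and the
bound $\max(\ell^2,d/n)\le M^2/(n\lambda)$ from \eqref{eq:basic}.

By Theorem \ref{thm:det} and $\kappa\le M^2/\lambda$, on $\calO$ the two remainders in
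\eqref{eq:lin} are at most an absolute constant times
\[
\frac{n^{1/2}M\|\bSigma_{ni+}^{-1/2}\|}{N^{1/2}\lambda}\,\|\bff\|
\qquad\text{and}\qquad
\frac{n^{1/2}\|\bGamma_{ni+}^{-1/2}\|}{N^{1/2}\lambda}\,\|\bff\| .
\]
Apply Lemma \ref{lem:affine} with $Y_0=\bE'$, $\varepsilon_j=E_{ij}$, $k=p\le d$, and
these multiples of $\bff$. Inserting \eqref{eq:moment} gives both assertions. \qed

\subsection{Proof of Corollary \ref{cor:Xie}}

Condition (X3) gives $\expect E_{jk}^2\le6\sigma^2\rho_n$. Condition (X5) gives
$\kappa\gamma\le1/96$ and $\delta\le c_0/n$. So Theorem \ref{thm:BE} applies, and it
remains to compare terms.

By \eqref{eq:basic}, $\psi\le\chi(1/\lambda+1)\le2\chi\max(\lambda^{-2},1)$, and both
maxima in the corollary are at least $\max(\lambda^{-2},1)$. Next, in
$\|\bb_j\|^3=\|\bb_j\|\,\bb_j\T\bb_j$ bound the first factor by
\[
\|\bb_j^X\|\le\frac{\|\bSigma_{ni\pm}^{-1/2}\|M}{N^{1/2}\lambda}
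\qquad\text{or}\qquad
\|\bb_j^U\|\le\frac{\|\bGamma_{ni\pm}^{-1/2}\|M}{N^{1/2}\lambda^{3/2}} .
\]
This shows that $d^{1/2}\beta^X$ and $d^{1/2}\beta^U$ are at most the two third-moment
terms of the corollary. Finally, for either Lyapunov ratio $\beta$, H\"older's inequality
gives
\begin{equation}\label{eq:beta}
1\le\sum_j\expect\|E_{ij}\bb_j\|^2\le n^{1/3}\beta^{2/3}.
\end{equation}
Thus $\beta\ge n^{-1/2}$ and $\delta\le c_0\beta$. \qed

\section{Proof of Corollary \ref{cor:tail}}\label{app:tail}

For the sign $+$, the two left-hand sides are $\|\br^U\|$ and $\|\br^X\|$. Since
$\kappa\le M^2/\lambda$, by Theorem \ref{thm:det} it suffices to show that
$\|\bE\|\le\gamma s$ and $\calR\lesssim\chi u_*\max(t,1/\lambda)$ with the stated
probability. Write $\beps_j,\bV'_j,\bG_j,\theta_j$ for the objects of Appendix
\ref{app:proofs} when row $j$ is removed.

\paragraph{Step 1: the largest row.}
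The function $a\varphi(b/a)$ is nondecreasing in both $a$ and $b$. So (X4), after padding
$\bY$ with zero columns, gives $\|\bY\T\beps_j\|\le sa\varphi(b/a)$ with probability at
least $1-c_0n^{-1-\xi}$ whenever $\|\bY\|_{2\to\infty}\le a$ and
$\|\bY\|_{\mathrm F}\le b\sqrt n$. Apply this first to $\bY=\bU$ with $a=b=u_*$. Apply
it again, conditionally on the entries outside row and column $j$, to $\bY=\bG_j$ with
$a=u_*+\|\bG_j\|_{2\to\infty}$ and $b=2\gamma u_*$. In the second case
$b/a\le\bar\gamma$, so $\varphi(b/a)\le1/32$ by (X5).

Put $m=\max_j\|\bV'_j\|_{2\to\infty}$. By a union bound, there is an event $\calE$ of
probability at least $1-3c_0n^{-(\zeta\wedge\xi)}$ on which $\|\bE\|\le\gamma s$ and
\[
\|\beps_j\T\bV'_j\|/s\le w:=\varphi(1)u_*+(m+2u_*)/32\qquad\text{for all }j .
\]
On $\calE$, \eqref{eq:theta} gives $\theta_j\le2w+u_*$. Splitting $\bV$ along the range
of $\bV'_j$ and its complement gives
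$\|\beps_j\T\bV\|\le sw+\gamma s\theta_j\le s(3w/2+u_*/4)$. Row $j$ of
$\bV=\bA\bV\bT^{-1}$ then yields
\[
\|\be_j\T\bV\|\le\frac{4}{3s}(\kappa su_*+\|\beps_j\T\bV\|)\le2\kappa u_*+2w .
\]
Splitting $\bV'_j$ along the range of $\bV$ and its complement gives
$\|\bV'_j\|_{2\to\infty}\le\|\bV\|_{2\to\infty}+\theta_j$. Hence
\[
m\le3\kappa u_*+4w=\{3\kappa+4\varphi(1)+1/4\}u_*+m/8 .
\]
Since $\kappa+\varphi(1)\le\chi$, it follows that
$\max_j\|\bG_j\|_{2\to\infty}\lesssim\chi u_*$ on $\calE$.

\paragraph{Step 2: Bernstein's inequality.}
We use the Hilbert space version \cite{PS}. If independent centered vectors $\bxi_j$
satisfy $\sum_j\expect\|\bxi_j\|^k\le\frac12k!\,vc^{k-2}$ for all integers $k\ge2$, then
$\|\sum_j\bxi_j\|\le C(\sqrt{vt}+ct)$ with probability at least $1-2e^{-t}$, for an
absolute constant $C$. By (X3), for $k\ge2$,
\[
\expect|E_{jl}|^k\le2^k\{B^{k-2}\sigma^2\rho_n+(\sigma^2\rho_nk)^{k/2}\}
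\le k!\,c_1^k\rho_n,\qquad c_1=c_1(B,\sigma).
\]
So, for deterministic vectors $\ba_{jl}$, with probability at least $1-2e^{-t}$,
\[
\Big\|\sum_{j\le l}E_{jl}\ba_{jl}\Big\|\lesssim
\Big(\rho_nt\sum_{j\le l}\|\ba_{jl}\|^2\Big)^{1/2}+t\max_{j\le l}\|\ba_{jl}\| .
\]
We apply this three times, the last time conditionally on $\bE'$. With probability at
least $1-6e^{-t}$,
\[
\|\bQ\T\bE\bU\|_{\mathrm F}\lesssim dt,\quad
\|\bU\T\beps\|\lesssim(\rho_ndt)^{1/2}+tu_*,\quad
\|\bG_i\T\beps\|\lesssim\gamma(\rho_ndt)^{1/2}+t\|\bG_i\|_{2\to\infty}.
\]
Now $\ell\le u_*$, $\gamma(\rho_nd)^{1/2}\le Ku_*/\lambda$, $s\gamma^2=K^2/\lambda$, and
$\max(d,\kappa,1/\lambda)\le\chi$. Together with Step 1, these bounds give
$\calR\lesssim\chi u_*\max(t,1/\lambda)$ on the intersection with $\calE$. The event
$\calE$ does not depend on $i$, so a union bound in Step 2 alone proves the simultaneous
statement. \qed

\end{document}
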